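\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\wt}{\widetilde}
\newcommand{\du}{\delta\!u}
\newcommand{\dr}{\delta\!\rho}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Inhomogeneous flows and filtered enstrophy]{Global well-posedness for 2D inhomogeneous viscous flows via a filtered enstrophy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Danchin's global well-posedness theorem for the two-dimensional inhomogeneous Navier-Stokes equations, with a density that is merely bounded above and below and a large velocity of critical regularity.

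The main observation is that the velocity, once smoothed by the resolvent of the Stokes operator weighted by the current density, satisfies the classical enstrophy inequality uniformly in the smoothing scale. This single estimate replaces the linearized system, its adjoint and the dynamic interpolation argument. It holds for every finite energy weak solution in the plane, the torus or a bounded $C^2$ domain.
\end{abstract}
\keywords{Inhomogeneous Navier-Stokes equations, rough density, critical regularity, Stokes resolvent, uniqueness}
\subjclass[2020]{35Q30, 76D03, 76D05}
\maketitle

\section*{Introduction}

A viscous incompressible fluid of variable density in a two-dimensional domain $\Omega$ is governed by the system
\begin{equation}\tag{INS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)-\Delta u+\nabla P=0,\\
&\dv u=0,\qquad u|_{\partial\Omega}=0,\qquad(\rho,u)|_{t=0}=(\rho_0,u_0),
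\end{aligned}\right.
\end{equation}
where the viscosity has been rescaled to $1$. On the initial density we assume only that
\begin{equation}\label{eq:rho0}
0<\rho_*:=\essinf\rho_0\le\rho^*:=\esssup\rho_0<\infty.
\end{equation}
Smooth solutions satisfy the energy balance
\begin{equation}\label{eq:energy}
\|(\sqrt\rho\,u)(t)\|_{L^2}^2+2\int_0^t\|\nabla u\|_{L^2}^2\,d\tau=\|\sqrt{\rho_0}\,u_0\|_{L^2}^2.
\end{equation}
Both sides are unchanged by the scaling $(\rho,\lambda u,\lambda^2P)(\lambda^2t,\lambda x)$ of the system, so $L^2$ is a critical space for the velocity. Since the density is transported, one would like to know that
\begin{equation}\label{eq:Lip}
\nabla u\in L^1(\R_+;L^\infty).
\end{equation}
For $L^2$ data this can fail, even for the heat equation.

\medbreak
Global weak solutions of (INS) go back to Kazhikhov \cite{Kaz} (see also \cite{Lions}), and global smooth ones to Ladyzhenskaya and Solonnikov \cite{LS}. For bounded densities and subcritical velocities, well-posedness is due to Paicu, Zhang and Zhang \cite{PZZ} and to Danchin and Mucha \cite{DM}. After the three-dimensional small data results of \cite{Zhang,DW}, Danchin \cite{Da} proved global well-posedness and \eqref{eq:Lip} for large two-dimensional velocities in a critical space $\wt B^{0,s}_{\rho_0,1}$. He establishes time weighted estimates for a linearized system with data in $L^2$ and in $\dot H^1$, and transfers them to negative Sobolev spaces through the backward system. He then splits $u_0$ into atoms, evolves each one and sums. Uniqueness is obtained in Lagrangian coordinates.

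The uniqueness step has since been simplified and extended. Crin-Barat, \v Skondri\'c and Violini \cite{CSV} use the relative energy instead (see also \cite{CDSV}). Hao, Shao, Wei and Zhang \cite{HSWZ} discovered that $\sqrt t\,\nabla u\in L^2(\R_+;L^\infty)$ is enough, which allows $u_0\in L^2(\R^2)$. \v Skondri\'c \cite{Sk} proved uniqueness and the energy balance for all Leray-Hopf solutions in the plane, and Wang \cite{Wang} proved uniqueness in smooth bounded domains. These advances do not give \eqref{eq:Lip} or the propagation of the critical norm. The recent work \cite{SV}, which proves \eqref{eq:Lip} for a patch surrounded by vacuum, again uses atoms and the linearized system.

\medbreak
Our aim is to prove the whole of Danchin's theorem \cite[Theorem 1.3]{Da} by working on the nonlinear solution alone. We use no result of \cite{Da} or of the later papers just mentioned. The standard facts that we need are stated in the Appendix.

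Section \ref{s:results} contains the statements. The key inequality is proved in Section \ref{s:filter}. Section \ref{s:decay} deals with time decay and existence, and Section \ref{s:wp} with uniqueness and critical regularity.

\medbreak\noindent{\bf Notation.}
The domain $\Omega$ is $\R^2$, $\T^2$ or a bounded $C^2$ domain. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|:=\|\cdot\|_2$, and $\int$ for integration over $\Omega$. We denote by $L^2_\sigma$ the space of divergence free $L^2$ fields tangent to the boundary, and by $\cP$ the orthogonal projector onto it. We set $V:=L^2_\sigma\cap H^1_0$, with $H^1_0=H^1$ if there is no boundary. The convective derivative is $\dot f:=f_t+u\cdot\nabla f$.

As in \cite{Da}, on the torus we use Galilean invariance to assume that $\int\rho_0u_0=0$. The constants $C$, and those implicit in $\lesssim$ and $\simeq$, depend only on $\Omega$, $\rho_*$, $\rho^*$, the exponents involved and an upper bound for $\|u_0\|$.\footnote{The dependence on $\|u_0\|$ is not displayed in the statement of \cite[Theorem 1.1]{Da}, but the constants produced there have it too: see the end of Section 2 of that paper.}

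\section{Results and strategy}\label{s:results}

We work in the following class, in which no energy inequality is imposed.

\begin{definition}
A \emph{weak solution} is a pair $(\rho,u)$ with $\rho_*\le\rho\le\rho^*$ and $u\in L^\infty(\R_+;L^2_\sigma)\cap L^2_{loc}([0,\infty);V)$ such that, for all $t\ge0$, $\varphi\in C_c^\infty(\Omega)$ and $\phi\in V$,
\begin{align}
\int(\rho(t)-\rho_0)\varphi&=\int_0^t\!\!\int\rho u\cdot\nabla\varphi,\label{eq:mass}\\
\int\bigl((\rho u)(t)-\rho_0u_0\bigr)\cdot\phi&=\int_0^t\!\!\int\bigl(\rho(u\cdot\nabla\phi)\cdot u-\nabla u:\nabla\phi\bigr).\label{eq:mom}
\end{align}
\end{definition}

Any distributional solution with these bounds takes this form after a change on a null set of times. The density is weakly-$*$ continuous in time, and $\cP(\rho u)$ is weakly continuous in $L^2$. On the torus, constant $\phi$ show that $\int\rho u$ is conserved.

Given a function $a$ with $\rho_*\le a\le\rho^*$, endow $L^2_\sigma$ with the scalar product $\langle y,z\rangle_a:=\int a\,y\cdot z$ and the associated norm $|\cdot|_a$. Let $A_a$ be the nonnegative self-adjoint operator defined by the form $\int\nabla y:\nabla z$ on $V$, so that $|A_a^{1/2}y|_a=\|\nabla y\|$. Our filter is its resolvent $R^a_\tau:=(1+\tau A_a)^{-1}$. For $\tau>0$, the field $w=R^a_\tau z$ is the element of $V$ such that
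\begin{equation}\label{eq:res}
\int a\,w\cdot\phi+\tau\int\nabla w:\nabla\phi=\int a\,z\cdot\phi\qquad\text{for all }\phi\in V.
\end{equation}
We measure the size of $z$ at the length scale $\sqrt\tau$ by
$$\omega_{a,z}(\tau):=\sqrt\tau\,\|\nabla R^a_\tau z\|=|\psi(\tau A_a)z|_a,\qquad\psi(x):=\frac{\sqrt x}{1+x},$$
and we abbreviate $\omega:=\omega_{\rho_0,u_0}$. By the spectral theorem, $\|\nabla R^a_\tau z\|$ is nonincreasing in $\tau$, and
\begin{equation}\label{eq:omega}
\sup_{t>0}\omega(t)^2+\int_0^\infty\omega^2\,\frac{dt}t\le2\rho^*\|u_0\|^2,\qquad\omega(\lambda t)\le\lambda^{-1/2}\omega(t)\quad(0<\lambda\le1).
\end{equation}

The first statement says that $\omega$ controls the solution at all times.

\begin{theorem}\label{thm:1}
Let $\rho_0$ satisfy \eqref{eq:rho0} and let $u_0\in L^2_\sigma$. Then (INS) has exactly one weak solution. It satisfies $u\in C([0,\infty);L^2)$ and \eqref{eq:energy}, and the essential infimum and supremum of $\rho(t)$ are constant. For all $t>0$,
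\begin{align}
t^{1/2}\|\nabla u\|+t\|(\dot u,u_t,\nabla^2u,\nabla P)\|+t^{3/2}\|(\nabla\dot u,\nabla u_t)\|&\lesssim\omega(t),\label{eq:d1}\\
t\|\nabla u\|_\infty+t^{5/4}\|(\dot u,\nabla^2u,\nabla P)\|_4&\lesssim\omega(t).\label{eq:d2}
\end{align}
Moreover,
\begin{equation}\label{eq:d3}
\int_0^\infty t^3\|(\ddot u,\nabla^2\dot u,\nabla\dot P)\|^2\,dt\lesssim\|u_0\|^2.
\end{equation}
\end{theorem}

Since $\omega\lesssim\|u_0\|$, this contains \cite[Theorem 1.1]{Da}. The further estimates mentioned in the remarks that follow that theorem are deduced in Subsection \ref{ss:more}.

We now recall the critical space. For $0<s<1$, let $\|\cdot\|_{\dot H^s}$ be the homogeneous Sobolev seminorm on $\R^2$ or $\T^2$. In a bounded domain, let it be the norm of $H^s_0$, the closure of $C_c^\infty(\Omega)$ in $H^s(\R^2)$. As in \cite[Section 3.2]{Da}, the negative norm is computed on divergence free fields:\footnote{In a bounded domain one could also test $\cP(az)$ against all of $H^s_0$. We check in the Appendix that this leads to the same space.}
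$$\|\cP(az)\|_{\dot H^{-s}}:=\sup\bigl\{\langle z,\phi\rangle_a:\ \phi\in L^2_\sigma,\ \|\phi\|_{\dot H^s}\le1\bigr\}.$$

\begin{definition}[\cite{Da}]
The space $\wt B^{0,s}_{a,1}$ consists of those $z\in L^2_\sigma$ for which
$$\|z\|_{\wt B^{0,s}_{a,1}}:=\inf\sum_{j\in\Z}\bigl(2^{-j/2}\|z_j\|_{\dot H^s}+2^{j/2}\|\cP(az_j)\|_{\dot H^{-s}}\bigr)<\infty.$$
The infimum runs over all decompositions $z=\sum_jz_j$, in the sense of distributions, with $z_j\in L^2_\sigma$.
\end{definition}

On the torus, such a $z$ necessarily satisfies $\int az=0$. The main theorem is the following.

\begin{theorem}[Danchin \cite{Da}]\label{thm:2}
Let $\rho_0$ satisfy \eqref{eq:rho0} and let $u_0\in\wt B^{0,s}_{\rho_0,1}$ for some $s\in(0,1)$. Then (INS) has a unique global solution, and it has all the properties listed in Theorem \ref{thm:1} and Subsection \ref{ss:more}. In addition, $\nabla u\in L^1(\R_+;C_b\cap\dot H^1)$ and
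\begin{gather}
\int_0^\infty\bigl(\|\nabla u\|_\infty+\|\nabla^2u\|\bigr)dt+\|\sqrt t(\dot u,\nabla P,\nabla^2u)\|_{L^{4/3}(\R_+;L^4)}\lesssim\|u_0\|_{\wt B^{0,s}_{\rho_0,1}},\label{eq:L1}\\
\|u(t)\|_{\wt B^{0,s}_{\rho(t),1}}\lesssim\|u_0\|_{\wt B^{0,s}_{\rho_0,1}}\qquad\text{for all }t\ge0.\label{eq:prop}
\end{gather}
\end{theorem}

The proof rests on the inequality
\begin{equation}\label{eq:key}
\|\nabla R^{\rho(t)}_\tau u(t)\|\le e^{C\|u_0\|^4}\,\|\nabla R^{\rho_0}_{\tau+t/2}u_0\|,\qquad t>0,\ \tau\ge0.
\end{equation}
For $\tau=0$ it bounds $\sqrt t\,\|\nabla u(t)\|$ by $\omega(t)$. The higher norms at time $t$ are in turn bounded by the enstrophy $\|\nabla u\|^2$ at time $t/2$, which gives \eqref{eq:d1} and \eqref{eq:d2}. Finally, the norm of $u_0$ in $\wt B^{0,s}_{\rho_0,1}$ is equivalent to $\int_0^\infty\omega\,dt/t$. So \eqref{eq:L1} follows by integrating \eqref{eq:d1} and \eqref{eq:d2} in $t$, and \eqref{eq:prop} by integrating \eqref{eq:key} in $\tau$.

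To our knowledge, \eqref{eq:key} is new. The argument also shows that $\wt B^{0,s}_{a,1}$ does not depend on $s$, a point left open in \cite{Da}, and that uniqueness needs no energy inequality.

Several ingredients are borrowed. The operator $A_a$, and the description of Besov norms by its semigroup, were used for (INS) by Xu \cite{Xu}. The filter is the Yosida approximation, letting its scale move with time is in the spirit of Foias and Temam \cite{FT}, and $\omega$ acts as a frequency envelope in the sense of Tao \cite{Tao}. Estimating convective derivatives goes back to Hoff \cite{Hoff}. Testing the equation for $\dot u$ by $\ddot u$ is taken from \cite{Da}, although we skip the intermediate energy estimate on $u_t$ made there. The uniqueness argument is that of \cite{CSV,HSWZ,Sk}.

\section{The filtered enstrophy inequality}\label{s:filter}

We use three properties of the filter. First, $R^a_\tau$ and $1-R^a_\tau=\tau A_aR^a_\tau$ are contractions for each of the quantities $|y|_a$, $\|\nabla y\|$ and $|A_ay|_a$. Second, $R^a_\tau\to1$ strongly in $L^2_\sigma$ and in $V$ as $\tau\to0$. Both follow from the spectral theorem. Third, any $y$ in the domain of $A_a$ solves a Stokes system $-\Delta y+\nabla q=aA_ay$, so that \eqref{eq:GN} and \eqref{eq:stokes} give
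\begin{equation}\label{eq:L4}
\|\nabla y\|_4^2\lesssim\|\nabla y\|\,|A_ay|_a.
\end{equation}

\begin{proposition}\label{p:key}
Every weak solution satisfies $u\in C([0,\infty);L^2)$, the energy balance \eqref{eq:energy} and inequality \eqref{eq:key}.
\end{proposition}

\begin{proof}
Fix $T>0$ and a positive affine function $\theta$ on $[0,T]$. Write
$$A:=A_{\rho(t)},\qquad R:=R^{\rho(t)}_{\theta(t)},\qquad w(t):=Ru(t).$$

\emph{Step 1: the equation for $w$.} By density, \eqref{eq:mass} holds for $\varphi=y\cdot\phi$ with $y,\phi\in V$, and
$$\Bigl|\int\rho u\cdot\nabla(y\cdot\phi)\Bigr|\lesssim\|u\|_4\|y\|_{H^1}\|\phi\|_{H^1}.$$
Recall that $u\in L^4(0,T;L^4)$. Hence, for $(a,\tau,z)=(\rho(t),\theta(t),u(t))$, the left side of \eqref{eq:res} is a uniformly coercive form on $V$ that is absolutely continuous in $t$. By \eqref{eq:mom}, the right side is absolutely continuous with values in $V'$. Therefore $w$ is absolutely continuous with values in $V$. Differentiating \eqref{eq:res}, we get for almost every $t$ and all $\phi\in V$
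\begin{multline}\label{eq:w}
\int\rho\,w_t\cdot\phi+\theta\int\nabla w_t:\nabla\phi+\int\nabla u:\nabla\phi+\theta'\int\nabla w:\nabla\phi\\
=\int\rho(u\cdot\nabla\phi)\cdot(u-w)-\int\rho(u\cdot\nabla w)\cdot\phi.
\end{multline}

\emph{Step 2: the energy.} Take $\theta$ constant and $\phi=w$. By \eqref{eq:res}, the first two terms of \eqref{eq:w} add up to $\langle u,w_t\rangle_\rho$. Together with \eqref{eq:mom}, this gives
$$\frac12\frac d{dt}\langle u,w\rangle_\rho+\int\nabla u:\nabla w=\int\rho(u\cdot\nabla w)\cdot(u-w).$$
The last two integrals are $O\bigl((1+\|u\|)\|u\|_{H^1}^2\bigr)$ uniformly in $\theta$. Integrating in time and letting $\theta\to0$, we obtain \eqref{eq:energy} by dominated convergence. In particular $\int\rho|u|^2$ is continuous. Expanding the square and using the weak continuity of $\rho$ and $\cP(\rho u)$, we see that $\int\rho(t)|u(t)-u(t_0)|^2\to0$ as $t\to t_0$. Thus $u\in C([0,\infty);L^2)$.

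\emph{Step 3: the enstrophy.} Take $\theta(t)=\tau+(T-t)/2$ with $\tau>0$, and $\phi=RAw$. Then
$$(1+\theta A)\phi=Aw,\qquad u-w=\theta Aw,\qquad\theta\phi=(1-R)w.$$
The terms on the left of \eqref{eq:w} become
\begin{align*}
\int\rho\,w_t\cdot\phi+\theta\int\nabla w_t:\nabla\phi&=\langle w_t,Aw\rangle_\rho=\frac12\frac d{dt}\|\nabla w\|^2,\\
\int\nabla u:\nabla\phi&=\langle ARu,Aw\rangle_\rho=|Aw|_\rho^2,\\
\theta'\int\nabla w:\nabla\phi&=-\frac12\langle Aw,RAw\rangle_\rho\ge-\frac12|Aw|_\rho^2.
\end{align*}
The right side equals
$$\int\rho\bigl(u\cdot\nabla(1-R)w\bigr)\cdot Aw-\int\rho(u\cdot\nabla w)\cdot RAw.$$
We bound it by H\"older's inequality, \eqref{eq:L4} and the contraction properties, and find
$$\frac d{dt}\|\nabla w\|^2+|Aw|_\rho^2\le C\|u\|_4\|\nabla w\|^{1/2}|Aw|_\rho^{3/2}\le|Aw|_\rho^2+C\|u\|_4^4\|\nabla w\|^2.$$
By \eqref{eq:energy} and \eqref{eq:GN}, $\int_0^\infty\|u\|_4^4\,dt\le C\|u_0\|^4$. Gronwall's lemma now gives \eqref{eq:key} at time $T$ for $\tau>0$. The case $\tau=0$ follows by lower semicontinuity.
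\end{proof}

\section{Weak solutions with time decay}\label{s:decay}

\subsection{Estimates for the convective derivative}

We first consider the classical solutions recalled in \eqref{eq:classical}.

\begin{proposition}\label{p:decay}
If $\rho_0$ is Lipschitz and $u_0\in V$, then the solution given by \eqref{eq:classical} satisfies \eqref{eq:d1}, \eqref{eq:d2} and \eqref{eq:d3}.
\end{proposition}

\begin{proof}
The momentum equation reads
\begin{equation}\label{eq:u}
\rho\dot u-\Delta u+\nabla P=0.
\end{equation}
Since $\dot\rho=0$, its convective derivative is
\begin{equation}\label{eq:udot}
\rho\ddot u-\Delta\dot u+\nabla\dot P=F,\qquad\dv\dot u=\partial_iu^j\partial_ju^i,
\end{equation}
with $F:=\partial_kP\,\nabla u^k-\Delta u\cdot\nabla u-2\,\partial_ku\cdot\nabla\partial_ku$. Set
$$N_1:=\|\nabla u\|,\quad N_2:=\|\dot u\|,\quad N_3:=\|\nabla\dot u\|,\quad N_4:=\|(\ddot u,\nabla^2\dot u,\nabla\dot P)\|.$$

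\emph{Step 1: regularity.} This step is qualitative, and time norms are taken on compact subintervals of $(0,\infty)$. By \eqref{eq:classical} and \eqref{eq:stokes}, $u\in L^\infty(H^2)$. Hence $\rho_t=-u\cdot\nabla\rho$ is bounded, $\dot u\in L^\infty(L^2)\cap L^2(H^1_0)$ and $(u\cdot\nabla u)_t\in L^2(L^2)$.

Denote time difference quotients by a superscript $h$. Then
$$\rho\,u^h_t-\Delta u^h+\nabla P^h=-\rho^h\,\dot u(\cdot+h)-\rho\,(u\cdot\nabla u)^h.$$
The right side and $\nabla u^h$ are bounded in $L^2(L^2)$ uniformly in $h$. Testing by $\chi(t)u^h_t$, with $\chi\ge0$ a cut-off function, shows that $u_{tt}\in L^2(L^2_\sigma)$. So $\partial_t\dot u$ and $\ddot u$ belong to $L^2(L^2)$, and \eqref{eq:udot} holds in the sense of distributions. By \eqref{eq:stokes} with $p=4$, $F$ and $\nabla\dv\dot u$ are in $L^2(L^2)$. Applying \eqref{eq:stokes} to \eqref{eq:udot} then gives $N_4\in L^2$. This justifies the computations below.

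\emph{Step 2: inequalities at fixed time.} Recall that $\|u\|\lesssim1$. Applying \eqref{eq:stokes} to \eqref{eq:u}, and using \eqref{eq:GN}, we have
\begin{equation}\label{eq:fix1}
\|(\nabla^2u,\nabla P)\|\lesssim N_2,\qquad\|\nabla u\|_4^2\lesssim N_1N_2,\qquad\|(\dot u,\nabla^2u,\nabla P)\|_4^2\lesssim N_2N_3.
\end{equation}
Integration by parts gives $N_1^2\lesssim N_2$ and $N_3^2\lesssim N_2N_4$. Hence $\|u\|_\infty^2\lesssim\|u\|_4\|\nabla u\|_4\lesssim N_2$. With $M:=N_3+N_2^{3/2}$, the relation $u_t=\dot u-u\cdot\nabla u$ then yields
\begin{equation}\label{eq:fix2}
\|u_t\|\lesssim N_2,\qquad\|\nabla u\|_4^2+\|\nabla u_t\|\lesssim M,\qquad\|u_t\|_4^2\lesssim N_2M.
\end{equation}
Each of the four quantities
$$F,\qquad\nabla\dv\dot u,\qquad u\cdot\nabla\dot u,\qquad\ddot u-u_{tt}=u_t\cdot\nabla u+u\cdot\nabla(u_t+\dot u)$$
is bounded pointwise by a multiple of $|\nabla u|\,|(u_t,\nabla^2u,\nabla P)|+|u|\,|(\nabla u_t,\nabla\dot u)|$. So their $L^2$ norms are $\lesssim E:=N_2^{1/2}M$. Note that $E^2\lesssim N_2^2N_4+N_2^4$.

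\emph{Step 3: two differential inequalities.} Testing \eqref{eq:u} by $u_t=\dot u-u\cdot\nabla u$ gives
$$\frac12(N_1^2)'+\rho_*N_2^2\le\rho^*N_2\|u\|_\infty N_1\lesssim N_2^{3/2}N_1.$$
Testing \eqref{eq:udot} by $\ddot u$, and using that $\nabla\dot P$ is orthogonal to $u_{tt}$, gives
$$\frac12(N_3^2)'+\int\rho|\ddot u|^2=\int F\cdot\ddot u+\int\Delta\dot u\cdot(u\cdot\nabla\dot u)-\int\nabla\dot P\cdot(\ddot u-u_{tt})\lesssim EN_4.$$
Moreover $N_4\lesssim\|\ddot u\|+E$, by \eqref{eq:stokes}. Young's inequality thus provides a constant $\kappa>0$ such that
\begin{equation}\label{eq:ode}
(N_1^2)'+\kappa N_2^2\le CN_1^4,\qquad(N_3^2)'+\kappa N_4^2\le CN_2^4.
\end{equation}

\emph{Step 4: integration.} Fix $\sigma>0$. Since $\int_0^\infty N_1^2\,dt\lesssim\|u_0\|^2$, the first inequality gives
$$\int_\sigma^\infty N_2^2\,dt\lesssim N_1(\sigma)^2,\quad\text{whence, integrating in $\sigma$,}\quad\int_0^\infty tN_2^2\,dt\lesssim1.$$
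For $t\ge\sigma$, let $Y:=(t-\sigma)N_2^2+(t-\sigma)^2N_3^2$. We have $(N_2^2)'=2\int\dot u\cdot\ddot u\le2N_2N_4$ and $N_3^2\lesssim N_2N_4$. So the second inequality of \eqref{eq:ode} and Young's inequality imply
$$Y'+\frac\kappa2(t-\sigma)^2N_4^2\le CN_2^2+C\,tN_2^2\,Y,\qquad Y(\sigma)=0.$$
By Gronwall's lemma,
\begin{equation}\label{eq:smooth}
\sup_{t\ge\sigma}Y(t)+\int_\sigma^\infty(t-\sigma)^2N_4^2\,dt\lesssim N_1(\sigma)^2.
\end{equation}
Integrating the last bound in $\sigma$ gives \eqref{eq:d3}.

By \eqref{eq:key} with $\tau=0$ and \eqref{eq:omega}, we have $N_1(t)+N_1(t/2)\lesssim t^{-1/2}\omega(t)$. Taking $\sigma=t/2$ in \eqref{eq:smooth}, we conclude that
$$N_k(t)\lesssim t^{-k/2}\omega(t)\qquad\text{for }k=1,2,3.$$
As $\omega\lesssim1$, also $M\lesssim t^{-3/2}\omega(t)$. Now \eqref{eq:d1} and \eqref{eq:d2} follow from \eqref{eq:fix1}, \eqref{eq:fix2} and $\|\nabla u\|_\infty^2\lesssim\|\nabla u\|_4\|\nabla^2u\|_4$.
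\end{proof}

\subsection{The proof of existence}\label{ss:exist}

Let $(\rho_0,u_0)$ be as in Theorem \ref{thm:1}. Choose Lipschitz functions $\rho_0^n$ with values in $[\rho_*,\rho^*]$ converging to $\rho_0$ almost everywhere, and $u_0^n\in V$ converging to $u_0$ in $L^2$. On the torus, subtract constants so that $\int\rho_0^nu_0^n=0$. The corresponding solutions $(\rho^n,u^n)$ satisfy \eqref{eq:energy} and \eqref{eq:d1}--\eqref{eq:d3} with uniform constants, and with $\omega^n:=\omega_{\rho_0^n,u_0^n}$ in place of $\omega$.

We claim that $\omega^n\to\omega$ pointwise. Indeed, let $w^n:=R^{\rho_0^n}_\tau u_0^n$ and $w:=R^{\rho_0}_\tau u_0$. Then $w^n-w$ solves \eqref{eq:res} with $a=\rho_0^n$ and with $az$ replaced by
$$\rho_0^n(u_0^n-u_0)+(\rho_0^n-\rho_0)(u_0-w).$$
This tends to $0$ in $L^2$, so $w^n\to w$ in $V$.

By \eqref{eq:d1}, $u^n$ is bounded in $W^{1,\infty}_{loc}((0,\infty);V)$, and by \eqref{eq:mass}, $\rho^n$ is weakly-$*$ equicontinuous. Ascoli's theorem provides a subsequence such that, for every $t>0$, $u^n(t)\to u(t)$ in $L^2_{loc}(\overline\Omega)$ and $\rho^n(t)\rightharpoonup\rho(t)$ weakly-$*$. We pass to the limit in \eqref{eq:mass} and \eqref{eq:mom}, first for smooth compactly supported test functions, by dominated convergence in time. Thus $(\rho,u)$ is a weak solution, and Proposition \ref{p:key} applies to it.

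The strong convergence of $u^n$ also identifies the distributional limits of $\dot u^n$, $\nabla P^n$, $\ddot u^n$ and $\nabla\dot P^n$. So \eqref{eq:u} and \eqref{eq:d1}--\eqref{eq:d3} hold for the limit, by weak lower semicontinuity. The pointwise bounds hold for every $t>0$, because $\omega$ is continuous and \eqref{eq:d3} makes $\dot u$ continuous with values in $L^2$.

For positive times $u$ is Lipschitz in space, so it has a measure preserving flow $X_{t,\sigma}$ from time $\sigma>0$ to time $t$. Given $\varphi\in C^\infty_c(\Omega)$ and $t>0$, the function
\begin{equation}\label{eq:test}
\varphi_\sigma:=\varphi\circ X_{t,\sigma}\quad\text{solves}\quad\partial_\sigma\varphi_\sigma+u\cdot\nabla\varphi_\sigma=0.
\end{equation}
It is Lipschitz and compactly supported in $\Omega$, locally uniformly in $\sigma>0$, so it may be used in the mass equation. This gives $\rho(t)\circ X_{t,\sigma}=\rho(\sigma)$. Hence the essential bounds of $\rho(t)$ are constant for $t>0$. They lie in $[\rho_*,\rho^*]$, and since $\rho(\sigma)\rightharpoonup\rho_0$ as $\sigma\to0$, they equal $\rho_*$ and $\rho^*$.

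\section{Global well-posedness for large critical data}\label{s:wp}

\subsection{The proof of uniqueness}

We follow \cite{CSV,HSWZ,Sk}. Let $(\rho,u)$ be the solution just constructed and $(\wt\rho,\wt u)$ any weak solution with the same data. Set $\dr:=\wt\rho-\rho$ and $\du:=\wt u-u$. By Proposition \ref{p:key}, $\wt u$ is continuous in $L^2$ and satisfies the energy balance.

\emph{The densities.} By \eqref{eq:d2}, $\|\nabla u\|_\infty\le\frac1{4t}+C\frac{\omega^2}t$. In view of \eqref{eq:omega}, the function \eqref{eq:test} therefore satisfies
$$\|\nabla\varphi_\sigma\|_p\lesssim(t/\sigma)^{1/4}\|\nabla\varphi\|_p\qquad\text{for }0<\sigma\le t.$$
Using it in the two mass equations gives
$$\int\dr(t)\,\varphi=\int\dr(\varepsilon)\,\varphi_\varepsilon+\int_\varepsilon^t\!\!\int\wt\rho\,\du\cdot\nabla\varphi_\sigma\,d\sigma.$$
By \eqref{eq:mass}, the first term on the right is $O(\varepsilon\|\nabla\varphi_\varepsilon\|)=O(\varepsilon^{3/4})$. Letting $\varepsilon\to0$, we obtain
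\begin{equation}\label{eq:dr}
\Bigl|\int\dr(t)\,\varphi\Bigr|\lesssim t\,g(t)\,\|\nabla\varphi\|_{4/3},\qquad g(t):=\int_0^1\lambda^{-1/4}\|\du(\lambda t)\|_4\,d\lambda.
\end{equation}
By density, this holds for $\varphi=\dot u(t)\cdot\du(t)$. By Minkowski's inequality, $\|g\|_{L^4(0,T)}\le2\|\du\|_{L^4(0,T;L^4)}$.

\emph{The velocities.} On $(0,\infty)$, $u$ is locally Lipschitz with values in $V$. So we may test the equations for $(\wt\rho,\wt u)$ by $u$ and $|u|^2/2$:
\begin{align*}
\frac d{dt}\int\wt\rho\,\wt u\cdot u&=\int\wt\rho\,\wt u\cdot(\dot u+\du\cdot\nabla u)-\int\nabla\wt u:\nabla u,\\
\frac12\frac d{dt}\int\wt\rho\,|u|^2&=\int\wt\rho\,u\cdot(\dot u+\du\cdot\nabla u).
\end{align*}
Combine these with the energy balance for $\wt u$, and with \eqref{eq:u} tested by $\du$. This gives
$$\frac12\frac d{dt}\int\wt\rho\,|\du|^2+\|\nabla\du\|^2=-\int\wt\rho\,(\du\cdot\nabla u)\cdot\du-\int\dr\,\dot u\cdot\du.$$
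By \eqref{eq:dr}, and then \eqref{eq:d1} and \eqref{eq:d2}, the right side is at most a constant times
\begin{multline*}
\|\nabla u\|\|\du\|_4^2+t\,g\,\bigl(\|\nabla\dot u\|\|\du\|_4+\|\dot u\|_4\|\nabla\du\|\bigr)\\
\lesssim\frac\omega{t^{1/2}}\bigl(\|\du\|_4+g\bigr)\|\du\|_4+\frac\omega{t^{1/4}}\,g\,\|\nabla\du\|.
\end{multline*}

Suppose that $\du=0$ on $[0,t_0]$ for some $t_0\ge0$. For $t_0<T\le t_0+1$, let
$$D^2:=\sup_{[t_0,T]}\|\du\|^2+\int_{t_0}^T\|\nabla\du\|^2\,dt.$$
Ladyzhenskaya's inequality gives $\|\du\|_{L^4(0,T;L^4)}\lesssim D$. Integrating in time and using H\"older's inequality, we get
$$D^2\lesssim\biggl[\Bigl(\int_{t_0}^T\omega^2\,\frac{dt}t\Bigr)^{1/2}+\Bigl(\int_{t_0}^T\omega^4\,\frac{dt}t\Bigr)^{1/4}\biggr]D^2.$$
By \eqref{eq:omega}, the bracket tends to $0$ as $T\to t_0$, so $D=0$ for $T$ close to $t_0$. By continuity $\du\equiv0$, and then $\dr\equiv0$ by \eqref{eq:dr}. This completes the proof of Theorem \ref{thm:1}.\qed

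\subsection{The critical norm}

\begin{lemma}\label{l:norm}
Let $0<s<1$, $\rho_*\le a\le\rho^*$ and $z\in L^2_\sigma$, with $\int az=0$ on the torus. Then
$$\|z\|_{\wt B^{0,s}_{a,1}}\simeq\int_0^\infty\omega_{a,z}(\tau)\,\frac{d\tau}\tau.$$
\end{lemma}

\begin{proof}
The quantities $|A_a^{r/2}y|_a$ and $\|A_1^{r/2}y\|$ are equivalent for $r=0$ and equal for $r=1$. By the Heinz-Kato inequality, they are equivalent for $r=s$. So \eqref{eq:FM} and duality give
$$|A_a^{s/2}y|_a\simeq\|y\|_{\dot H^s},\qquad|A_a^{-s/2}y|_a\simeq\|\cP(ay)\|_{\dot H^{-s}}.$$
Since $\psi(x)\le\min(x^{s/2},x^{-s/2})$, it follows that
\begin{equation}\label{eq:env}
\omega_{a,y}(\tau)\lesssim\min\bigl(\tau^{s/2}\|y\|_{\dot H^s},\ \tau^{-s/2}\|\cP(ay)\|_{\dot H^{-s}}\bigr).
\end{equation}

Let $z=\sum z_j$ be a decomposition for which the numbers
$$c_j:=2^{-j/2}\|z_j\|_{\dot H^s}+2^{j/2}\|\cP(az_j)\|_{\dot H^{-s}}$$
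are summable. As $|z_j|_a^2\le\|z_j\|_{\dot H^s}\|\cP(az_j)\|_{\dot H^{-s}}\le c_j^2$, the series converges in $L^2$, and $\omega_{a,z}\le\sum\omega_{a,z_j}$. Splitting the integral at $\tau_j:=2^{-j/s}$ and using \eqref{eq:env} gives $\int_0^\infty\omega_{a,z_j}\,d\tau/\tau\lesssim c_j$. This proves one inequality.

Conversely, let $z_j$ be the spectral component of $z$ for $A_a$ in the interval $[1/\tau_j,1/\tau_{j+1})$. Since $z$ is orthogonal to the kernel of $A_a$, we have $z=\sum z_j$. As $\psi$ is bounded below on $[2^{-1/s},2^{1/s}]$,
$$c_j\lesssim|z_j|_a\lesssim\omega_{a,z}(\tau)\qquad\text{for }\tau\in[\tau_{j+1},\tau_j].$$
Integrate over this interval against $d\tau/\tau$ and sum over $j$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:2}}

Theorem \ref{thm:1} gives existence and uniqueness. Let $B:=\int_0^\infty\omega\,dt/t$, so that $B\simeq\|u_0\|_{\wt B^{0,s}_{\rho_0,1}}$ by Lemma \ref{l:norm}. The last inequality of \eqref{eq:omega} shows that $\sup\omega\lesssim B$. Hence, by \eqref{eq:d1} and \eqref{eq:d2},
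\begin{gather*}
\int_0^\infty\bigl(\|\nabla u\|_\infty+\|\nabla^2u\|\bigr)dt\lesssim\int_0^\infty\omega\,\frac{dt}t=B,\\
\int_0^\infty\|\sqrt t(\dot u,\nabla P,\nabla^2u)\|_4^{4/3}\,dt\lesssim\int_0^\infty\omega^{4/3}\,\frac{dt}t\lesssim B^{4/3}.
\end{gather*}
This is \eqref{eq:L1}. Moreover, $\nabla u(t)\in W^{1,4}\subset C_b$ for $t>0$. Finally, Lemma \ref{l:norm}, inequality \eqref{eq:key} and the monotonicity of $\|\nabla R^{\rho_0}_\tau u_0\|$ in $\tau$ give
$$\|u(t)\|_{\wt B^{0,s}_{\rho(t),1}}\simeq\int_0^\infty\|\nabla R^{\rho(t)}_\tau u(t)\|\,\frac{d\tau}{\sqrt\tau}\lesssim\int_0^\infty\|\nabla R^{\rho_0}_\tau u_0\|\,\frac{d\tau}{\sqrt\tau}=B,$$
which is \eqref{eq:prop}.\qed

\subsection{More decay estimates}\label{ss:more}

The statement in \cite{Da} also refers to the following bounds, valid for all $u_0\in L^2_\sigma$. Squaring \eqref{eq:d1} and integrating against $dt/t$ gives, by \eqref{eq:omega},
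$$\int_0^\infty\bigl(t\|(\dot u,u_t,\nabla^2u,\nabla P)\|^2+t^2\|(\nabla\dot u,\nabla u_t)\|^2\bigr)dt\lesssim\|u_0\|^2.$$
Interpolating between \eqref{eq:energy}, \eqref{eq:d1} and \eqref{eq:d2}, and using \eqref{eq:GN}, \eqref{eq:stokes} and $u_t=\dot u-u\cdot\nabla u$, we get
\begin{align*}
\|u(t)\|_{\dot H^r}&\lesssim t^{-r/2}\|u_0\|&&(0\le r\le2),\\
t\|(\dot u,u_t)(t)\|_{\dot H^r}&\lesssim t^{-r/2}\omega(t)&&(0\le r\le1),\\
\|(u,\sqrt t\,\nabla u)(t)\|_q&\lesssim t^{1/q-1/2}\|u_0\|&&(2\le q\le\infty),\\
t\|(\dot u,u_t,\nabla^2u,\nabla P)(t)\|_q&\lesssim t^{1/q-1/2}\|u_0\|&&(2\le q<\infty).
\end{align*}
The versions for $u_0\in\dot H^r$ with $0\le r\le1$ follow from \eqref{eq:d1}, since $\omega(t)\lesssim t^{r/2}\|u_0\|_{\dot H^r}$ as in \eqref{eq:env}.

If $\Omega$ is bounded or is the torus, \eqref{eq:energy} and Poincar\'e's inequality give
$$\|(\sqrt\rho\,u)(t)\|\le e^{-c_\Omega t/\rho^*}\|\sqrt{\rho_0}\,u_0\|.$$
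Applying Theorem \ref{thm:1} from time $t/2$ then shows that the left sides of \eqref{eq:d1} and \eqref{eq:d2} decay exponentially.

\section{Appendix}

We list the standard results used above.

\medbreak\noindent\emph{Gagliardo-Nirenberg inequalities.} On $\R^2$, for $2\le q<\infty$,
\begin{equation}\label{eq:GN}
\|z\|_q\le C\|z\|^{2/q}\|\nabla z\|^{1-2/q},\qquad\|z\|_\infty^2\le C\|z\|_4\|\nabla z\|_4.
\end{equation}
On the other domains, they hold in general with full Sobolev norms in place of the norms of $\nabla z$, and they hold as written whenever $z$ satisfies Poincar\'e's inequality. This is the case if $z\in H^1_0$ in a bounded domain. It is also the case if $\int az=0$ with $a$ bounded above and below, since then $\int a|z|^2\le\int a|z-c|^2$ for every constant $c$. So \eqref{eq:GN} applies to $u$, to $\dot u$ (on the torus, $\int\rho\dot u=0$ by \eqref{eq:u}), and to gradients of fields in $H^1_0$.

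\medbreak\noindent\emph{The Stokes system} (see \cite[Chapter IV]{Galdi} or \cite[Chapter IV]{BF}). Let $2\le p<\infty$. If $v\in H^1_0$ solves $-\Delta v+\nabla q=f$, with $f$ and $\nabla\dv v$ in $L^2\cap L^p$, then
\begin{equation}\label{eq:stokes}
\|(\nabla^2v,\nabla q)\|_p\le C\|(f,\nabla\dv v)\|_p.
\end{equation}

\medbreak\noindent\emph{Classical solutions} (see \cite{PZZ} for the plane and \cite{DM} for the other domains). If $\rho_*\le\rho_0\le\rho^*$ and $u_0\in V$, there is a global weak solution such that, for all $T>0$,
\begin{equation}\label{eq:classical}
\begin{gathered}
u\in H^1(0,T;L^2)\cap L^2(0,T;H^2),\qquad\nabla u\in L^1(0,T;L^\infty),\\
\sqrt t\,u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{gathered}
\end{equation}
We use this only qualitatively, and only for Lipschitz $\rho_0$. In that case $\nabla\rho$ is bounded on $[0,T]\times\Omega$, since $\rho$ is transported by a Lipschitz flow.

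\medbreak\noindent\emph{Fractional powers.} The Heinz-Kato inequality \cite{Kato} concerns nonnegative self-adjoint operators $S_1,S_2$ on two Hilbert spaces and a bounded map $J$ between them. It says that $\|S_2Jy\|\le K\|S_1y\|$ on the domain of $S_1$ implies $\|S_2^sJy\|\le K^s\|J\|^{1-s}\|S_1^sy\|$ for $0<s<1$. For the usual Stokes operator,
\begin{equation}\label{eq:FM}
\|A_1^{s/2}y\|\simeq\|y\|_{\dot H^s}\qquad(y\in L^2_\sigma,\ 0<s<1).
\end{equation}
This is Plancherel's theorem on $\R^2$ and $\T^2$, and the theorem of Fujita and Morimoto \cite{FM} in a bounded domain. A $C^2$ boundary suffices. Indeed, by \eqref{eq:stokes} and duality, the $\dot H^1$-orthogonal projector from $H^1_0$ onto $V$ is bounded in $L^2$, so that $[L^2_\sigma,V]_s=L^2_\sigma\cap H^s_0$.

\medbreak\noindent\emph{The other convention for the negative norm.} Let $\Omega$ be bounded, and suppose that $\cP(az)$ is measured in the dual of the whole space $H^s_0$. We check that $\wt B^{0,s}_{a,1}$ is unchanged.

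Set $V_r:=L^2_\sigma\cap H^r_0$ and $W_r:=L^2_\sigma\cap H^r(\Omega)$, and take duals with respect to $\langle\cdot,\cdot\rangle_a$. As $\cP$ is bounded on $H^r(\Omega)$ for $0\le r\le1$, the $W_r$ form an interpolation scale, and the new norm lies between those of $V_s'$ and $W_s'$ up to constants. So it suffices to show that
$$(W_s',V_s)_{1/2,1}=(V_s',V_s)_{1/2,1}.$$
Fix $0<r<\min(s,1/2)$, so that $W_r=V_r$. With $\xi:=1-r/s$ and $\eta:=r/(r+s)$, we have
$$V_r'=(W_s',L^2_\sigma)_{\xi,2},\qquad L^2_\sigma=(V_r',V_s)_{\eta,2}.$$
Wolff's theorem \cite{Wolff} states that, for nested Banach spaces, $X_2=(X_1,X_3)_{\xi,2}$ and $X_3=(X_2,X_4)_{\eta,2}$ imply $X_2=(X_1,X_4)_{\zeta,2}$ with $\zeta=\xi\eta/(1-\xi+\xi\eta)$. Hence $V_r'=(W_s',V_s)_{\zeta,2}$ with $\zeta=(s-r)/(2s)$. By reiteration, both spaces above equal $(V_r',V_s)_{\eta,1}$.

\end{document}
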